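\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the weighted limit theorem\\ for Studentized U-type processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{120mm}
We give a short proof of the weighted limit theorem of Cs\"org\H{o}, Szyszkowicz and Wang for Studentized $U$-type processes whose projection is in the domain of attraction of the normal law. One martingale estimate handles both the degenerate remainder and the jackknife variance, and Skorokhod's embedding replaces strong approximation. The moment required of the kernel drops from $5/3$ to $4/3$. For symmetric kernels the original statement needs a correction: its limit belongs to the process centred at the true mean, while centring at the estimated mean gives $(1-2t)$ times a Brownian bridge. Both versions are proved, for the optimal classes of weights.
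\end{minipage}
\end{center}

\medskip\noindent
{\bf Running Head:} A short proof for U-type processes

\section{Introduction and main results: symmetric kernels}

Let $X_1,X_2,\ldots$ be independent real random variables. In the changepoint problem one tests
$$
H_0:\quad X_1,\ldots,X_n\ \text{are identically distributed}
$$
against the alternative that the distribution changes after some unknown index $k$. Given a measurable kernel with $h(x,y)=h(y,x)$, Cs\"org\H{o} and Horv\'ath (1988) based such tests on
$$
Z_k=\sum_{1\le i\le k<j\le n}h(X_i,X_j),\qquad
U_n(t)=Z_{[(n+1)t]}-n^2t(1-t)\theta ,
$$
where $0\le t\le1$, $\theta=Eh(X_1,X_2)$, and empty sums are zero. The projection of the kernel is $g(x)=Eh(X_1,x)-\theta$. With $W$ a standard Wiener process, put
$$
\Gamma(t)=(1-t)W(t)+t\{W(1)-W(t)\}.
$$

A weight $q$ on $(0,1)$ belongs to $Q$ if it has a positive infimum on each compact subinterval, is nondecreasing near $0$, and is nonincreasing near $1$. We write $\|y\|=\sup_{0<t<1}|y(t)|$ and
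$$
I(q,c)=\int_0^1\frac1{t(1-t)}\exp\Big(-\frac{c\,q^2(t)}{t(1-t)}\Big)\,dt .
$$
The result for square integrable kernels is due to Cs\"org\H{o} and Horv\'ath (1988) and Szyszkowicz (1991) [cf.\ Theorem 2.4.2 of Cs\"org\H{o} and Horv\'ath (1997)].

\medskip\noindent
{\bf Theorem A}\ {\it Let $q\in Q$, and suppose that $H_0$ holds, $Eh^2(X_1,X_2)<\infty$ and $\sigma^2=Eg^2(X_1)>0$. There are copies $\Gamma_n$ of $\Gamma$, on a suitable probability space, for which $\|(n^{-3/2}\sigma^{-1}U_n-\Gamma_n)/q\|=o_P(1)$ exactly when $I(q,c)<\infty$ for all $c>0$.}

\medskip
To estimate $\theta$ and $\sigma$, let
$$
H_j=\frac1{n-1}\sum_{i\le n,\ i\ne j}h(X_i,X_j),\qquad
\hat\theta=\frac1n\sum_{j=1}^nH_j,\qquad
\hat\sigma^2=\frac1n\sum_{j=1}^n(H_j-\hat\theta)^2 .
$$
The two possible centrings give two Studentized processes,
$$
\tilde U_n(t)=\frac{Z_{[(n+1)t]}-n^2t(1-t)\theta}{n^{3/2}\hat\sigma},\qquad
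\hat U_n(t)=\frac{Z_{[(n+1)t]}-n^2t(1-t)\hat\theta}{n^{3/2}\hat\sigma},
$$
where $1/\hat\sigma$ is read as $0$ if $\hat\sigma=0$.

The main result of Cs\"org\H{o}, Szyszkowicz and Wang [CsSzW] (2008b), their Theorem 2, assumes that $E|h(X_1,X_2)|^{5/3}<\infty$ and that $g(X_1)$ is in the domain of attraction of the normal law (DAN). It asserts weighted approximation, weighted weak convergence and convergence of weighted suprema for $\hat U_n$, all with limit $\Gamma$. (Statement and formula numbers refer to the arXiv versions.) {\it With this pairing of process and limit the statement is false}; see Remark 1. It can be repaired by keeping $\Gamma$ and using $\tilde U_n$, or by keeping $\hat U_n$ and using
$$
\hat\Gamma(t)=\Gamma(t)-2t(1-t)W(1)=(1-2t)\{W(t)-tW(1)\}.
$$
We prove all three assertions in both forms, under a weaker moment condition.

Let $\mathcal D$ be the $\sigma$-field on $D=D[0,1]$ generated by the coordinates. We write $Y_n\Rightarrow G$ on $(D,\mathcal D,\|/q\|)$ if $f(Y_n)\to_df(G)$ for every $\mathcal D$-measurable $f$ that is continuous, for the distance $\|(y-z)/q\|$, at almost every path of $G$. CsSzW denote this by $Y_n/q\Rightarrow G/q$.

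\begin{theorem}\label{main}
Suppose that $H_0$ holds, $E|h(X_1,X_2)|^{4/3}<\infty$ and $g(X_1)\in{\rm DAN}$. Let $(Y_n,G)$ be either $(\tilde U_n,\Gamma)$ or $(\hat U_n,\hat\Gamma)$. On a suitable probability space carrying $X_1,X_2,\ldots$ there are copies $G_n$ of $G$ such that, for every $q\in Q$, as $n\to\infty$,
\begin{itemize}
\item[\rm(a)] $\|(Y_n-G_n)/q\|=o_P(1)$ if and only if $I(q,c)<\infty$ for all $c>0$;
\item[\rm(b)] $Y_n\Rightarrow G$ on $(D,\mathcal D,\|/q\|)$ if and only if $I(q,c)<\infty$ for all $c>0$;
\item[\rm(c)] $\|Y_n/q\|\to_d\|G/q\|$, with an almost surely finite limit, if and only if $I(q,c)<\infty$ for some $c>0$. Otherwise $\|Y_n/q\|\to_P\infty$.
\end{itemize}
\end{theorem}

\noindent
{\bf Remark 1}\ Take $h(x,y)=x+y$, standard normal observations and $q=1$. For even $n$, both $Z_{n/2}$ and $n^2\hat\theta/4$ equal $(n/2)\sum_iX_i$. Thus $\hat U_n(1/2)=0$, whereas $\Gamma(1/2)=W(1)/2$. This refutes (7) and (8) of CsSzW (2008b). Their (9) fails too, by (c): since $W(1)$ is symmetric and independent of $\hat\Gamma$, the triangle inequality gives
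$$
E\|\Gamma\|\ \ge\ E\max\{\|\hat\Gamma\|,|W(1)|/2\}\ >\ E\|\hat\Gamma\|.
$$
The error lies in their (28), which says that $\sqrt n(\hat\theta-\theta)/\hat\sigma=o_P(1)$. By (\ref{est}) below this quantity is asymptotically $N(0,4)$. For square integrable kernels the limit $\hat\Gamma$ follows at once from the decomposition of Hoeffding (1948), and we claim no novelty for its form. See Gombay and Horv\'ath (1995) and Section 2.4 of Cs\"org\H{o} and Horv\'ath (1997) for that setting.

\medskip\noindent
{\bf Remark 2}\ The argument of CsSzW (2008b), the only earlier one we know, has three parts. The degenerate remainder is bounded by two separate truncation arguments. The variance $\hat\sigma^2$ is expanded into a $U$-statistic of order three, which is truncated and decomposed again; this is the source of the exponent $5/3$. The linear part is referred to weighted approximations of partial sums, which CsSzW (2008a) derive from Sakhanenko's strong approximation. Nasari (2009) extends the variance expansion to kernels of higher order, again with $5/3$ moments, and Nasari (2014) treats weighted versions. Jing, Liu, Wang and Zhou (2026) show that $5/3$ is the right exponent for the Berry--Esseen rate.

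Here Lemma \ref{deg} replaces the first two parts. We do not expand $\hat\sigma^2$, because $\hat\sigma$ is a seminorm of $(H_1,\ldots,H_n)$ and the triangle inequality suffices. For the third part we use only the unweighted invariance principle and an upper bound near the endpoints, Lemma \ref{end}. No result on $U$-statistics or on weighted approximation is quoted.

\medskip
Section 2 proves Theorem \ref{main}, and Section 3 treats antisymmetric kernels. The letters $A$ and $A_p$ stand for positive constants, not always the same, which are absolute or depend only on $p$.

\section{Proofs of main results}

We first state the three classical facts that are used.

\medskip\noindent
{\it A martingale inequality.} Let $1<p\le2$ and $0<w_1\le\cdots\le w_n$. If either $d_1,\ldots,d_n$ or $d_n,\ldots,d_1$ is a martingale difference sequence, then
\begin{equation}\label{HR}
E\max_{k\le n}\Big|\frac1{w_k}\sum_{j\le k}d_j\Big|^p\le A_p\sum_{j\le n}\frac{E|d_j|^p}{w_j^p}.
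\end{equation}
This is a form of the H\'ajek--R\'enyi inequality. Summation by parts gives $|\sum_{j\le k}d_j|\le2w_k\max_m|\sum_{j\le m}d_j/w_j|$ [cf.\ Shorack and Smythe (1976)], and one then applies the inequalities of Doob and of von Bahr and Esseen (1965). In the reversed case, write each initial sum as a difference of two terminal sums.

\medskip\noindent
{\it Skorokhod's embedding} [Skorokhod (1965), Chapter 7]. Let $\eta_1,\ldots,\eta_n$ be independent, bounded and centred. There are a Wiener process $W$ and independent $\tau_i\ge0$, with $E\tau_i=E\eta_i^2$ and $E\tau_i^2\le AE\eta_i^4$, such that $(\eta_1+\cdots+\eta_k)_{k\le n}$ has the law of $(W(\tau_1+\cdots+\tau_k))_{k\le n}$.

\medskip\noindent
{\it The theorems of Raikov and Donsker in DAN.} Put $g_j=g(X_j)$ and $S_k=g_1+\cdots+g_k$. Define $b_n>0$ as the unique solution of
\begin{equation}\label{bn}
nE\min\{g_1^2/b_n^2,\ |g_1|/b_n\}=1 .
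\end{equation}
Then $b_n\uparrow\infty$, and $b_n^2/n=E\min\{g_1^2,b_n|g_1|\}$ is nondecreasing, so $\sqrt n=O(b_n)$. In DAN one has $xE|g_1|1_{\{|g_1|>x\}}=o(Eg_1^21_{\{|g_1|\le x\}})$ as $x\to\infty$. Hence $b_n^2\sim nEg_1^21_{\{|g_1|\le b_n\}}$, which is the usual norming for $S_n/b_n\to_dN(0,1)$ [Feller (1971), Sections VIII.9 and XVII.5]. Consequently
\begin{equation}\label{don}
\frac1{b_n^2}\sum_{j\le n}g_j^2\to_P1,\qquad
\max_{0\le k\le n}\Big|\frac{S_k}{b_n}-W_n\Big(\frac kn\Big)\Big|=o_P(1)
\end{equation}
for suitable Wiener processes $W_n$. The first relation is Raikov's theorem [cf.\ Gin\'e, G\"otze and Mason (1997)]. The second is Donsker's theorem in DAN [Skorokhod (1957)] in coupling form. To obtain it, take the couplings given by Skorokhod's representation theorem, and draw $W_n$ from its conditional law given $(S_1,\ldots,S_n)$ on an extension of the original space.

\medskip
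The first lemma contains all that we need about the degenerate part of the kernel. It does not assume symmetry.

\begin{lemma}\label{deg}
Assume $H_0$. Let $\psi_{ij}=\psi(X_i,X_j)$ satisfy $E|\psi_{12}|^{4/3}<\infty$ and $E(\psi_{12}|X_1)=E(\psi_{12}|X_2)=0$. Put
$$
\alpha_j=\sum_{i<j}\psi_{ij},\qquad \beta_j=\sum_{j<i\le n}\psi_{ji},\qquad V_k=\sum_{i\le k<j\le n}\psi_{ij}.
$$
Then
\begin{gather}
\max_{1\le k<n}\frac{|V_k|}{\sqrt{k\wedge(n-k)}}=o_P(n),\label{V}\\
\sum_{j\le n}(\alpha_j^2+\beta_j^2)=o_P(n^3),\qquad
\sum_{j\le n}(\alpha_j+\beta_j)=o_P(n^{3/2}).\label{rows}
\end{gather}
\end{lemma}

{\it Proof.} Consider the norm on $\mathbb R^n$ given by
$$
N(a)=\max_{k\le n}\frac{|a_1+\cdots+a_k|}{\sqrt k}+\Big(\frac1n\sum_{j\le n}a_j^2\Big)^{1/2},
$$
and set $L_n(\psi)=\{N(\alpha)+N(\beta)\}/n$. It is enough to prove $L_n(\psi)=o_P(1)$. Indeed, (\ref{rows}) is then immediate, and the identity $V_k=\sum_{j\le k}(\beta_j-\alpha_j)$ gives $\max_k|V_k|/\sqrt k=o_P(n)$. Reversing the sample and interchanging the arguments of $\psi$ gives the same bound with $\sqrt{n-k}$ in place of $\sqrt k$.

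Let $1<p<2$. Given $X_j$, each of $\alpha_j$ and $\beta_j$ is a sum of fewer than $n$ independent centred terms. By (\ref{HR}) with unit weights, their $p$th absolute moments are at most $A_pnE|\psi_{12}|^p$. Moreover, $\alpha_1,\ldots,\alpha_n$ and $\beta_n,\ldots,\beta_1$ are martingale difference sequences. Use (\ref{HR}) with $w_j=\sqrt j$ for the first term of $N$, and $(\sum a_j^2)^{p/2}\le\sum|a_j|^p$ for the second. This gives
\begin{equation}\label{Lp}
EL_n(\psi)^p\le A_p\,n^{1-p}E|\psi_{12}|^p\sum_{j\le n}j^{-p/2}
\le A_p\,n^{2-3p/2}E|\psi_{12}|^p .
\end{equation}

For a function $f$ of $(X_1,X_2)$ let $\Pi f=f-E(f|X_1)-E(f|X_2)+Ef$. Then $\psi=\psi'+\psi''$, where $\psi'=\Pi(\psi1_{\{|\psi|\le m\}})$ and $\psi''=\Pi(\psi1_{\{|\psi|>m\}})$ both satisfy the hypotheses of the lemma. Since $\psi'$ is bounded, (\ref{Lp}) with $p=3/2$ gives $L_n(\psi')=o_P(1)$. With $p=4/3$ it gives
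$$
\sup_nEL_n(\psi'')^{4/3}\le AE|\psi_{12}|^{4/3}1_{\{|\psi_{12}|>m\}}\to0\qquad(m\to\infty).
$$
As $L_n(\psi)\le L_n(\psi')+L_n(\psi'')$, the lemma follows.\hfill$\Box$

\medskip
Martingale bounds combined with truncation are a standard route to Marcinkiewicz type laws for $U$-statistics; for such laws see Gin\'e and Zinn (1992). The saving here comes from including the sum of squares in $N$.

For $q\in Q$, Blumenthal's zero--one law shows that
$$
\lambda_0=\limsup_{t\downarrow0}\frac{|W(t)|}{q(t)},\qquad
\lambda_1=\limsup_{t\downarrow0}\frac{|W(t)|}{q(1-t)},\qquad
\lambda=\lambda_0\vee\lambda_1
$$
are almost surely constants in $[0,\infty]$. The next lemma is essentially the integral test of Cs\"org\H{o}, Cs\"org\H{o}, Horv\'ath and Mason (1986); see also O'Reilly (1974). We include the usual blocking proof for completeness.

\begin{lemma}\label{test}
Let $q\in Q$.

{\rm(a)} $\lambda=0$ if and only if $I(q,c)<\infty$ for all $c>0$, and $\lambda<\infty$ if and only if $I(q,c)<\infty$ for some $c>0$.

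{\rm(b)} If $\lambda_0<\infty$, then $\sqrt t/q(t)\to0$ as $t\downarrow0$. Whatever the value of $\lambda_0$, if $G(t)=W(t)+O(t)$ a.s.\ as $t\downarrow0$, then
$$
\limsup_{t\downarrow0}\frac{|G(t)|}{q(t)}=\limsup_{t\downarrow0}\frac{(|G(t)|-\sqrt t)^+}{q(t)}=\lambda_0\quad a.s.
$$
\end{lemma}

{\it Proof.} (a) It suffices to treat the endpoint $0$. Let $t_r=2^{-r}$, $v_r=q^2(t_r)/t_r$ and $\Sigma(c)=\sum_re^{-cv_r}$. For large $r$ we have $v_{r+1}/2\le q^2(t)/t\le2v_r$ on $[t_{r+1},t_r]$. So $I(q,c)$ converges at $0$ for some (all) $c$ if and only if $\Sigma(c)<\infty$ for some (all) $c$. Let $x>0$. Since
$$
P\Big(\sup_{t\le2t_r}|W(t)|>xq(t_r)\Big)\le2e^{-x^2v_r/4},
$$
the Borel--Cantelli lemma shows that $\Sigma(x^2/4)<\infty$ implies $\lambda_0\le x$. Conversely, if $\lambda_0<x$, then almost surely only finitely many of the independent events $\{|W(t_r)-W(t_{r+1})|>2xq(t_r)\}$ occur. Their probabilities are therefore summable, and $P(|W(1)|>y)\ge Ae^{-y^2}$ gives $\Sigma(8x^2)<\infty$.

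(b) If $\sqrt t/q(t)\to0$, the equalities are clear. Otherwise $q(s_r)=O(\sqrt{s_r})$ along some sequence $s_r\downarrow0$. For each $x$, the event that $|W(s_r)|>x\sqrt{s_r}$ infinitely often has probability at least $P(|W(1)|>x)>0$, hence probability one. Thus $\lambda_0$ and both upper limits are infinite.\hfill$\Box$

\medskip
The last lemma says that near $0$ the weighted partial sums are asymptotically no larger than the weighted Wiener process. Truncation at a level depending on the index, and comparison with a time-changed Wiener process, both occur in CsSzW (2008a). Using the embedding for such comparisons goes back to Skorokhod (1965) and Strassen (1964).

\begin{lemma}\label{end}
Let $q\in Q$ and $M_n(t)=b_n^{-1}\max_{0\le k\le(n+1)t}|S_k|$. If $\lambda_0<x<\infty$, then
$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\Big(\sup_{0<t\le\delta}M_n(t)/q(t)>x\Big)=0 .
$$
\end{lemma}

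{\it Proof.} Fix $y\in(\lambda_0,x)$ and $\ep\in(0,1)$ with $(1+\ep)\lambda_0<y$. Let $n\ge1/\ep$, and let $\delta<1/2$ be so small that $q$ is nondecreasing on $(0,\delta]$. For $i\le n$ put
$$
\xi_i=\sqrt n\,g_i/b_n,\qquad \xi_i'=\xi_i1_{\{|\xi_i|\le\ep^2\sqrt i\}},\qquad \eta_i=\xi_i'-E\xi_i',
$$
and let $R=\sum_{i\le n}|\xi_i-\eta_i|/\sqrt i$. For $t\le\delta$ and $k\le(n+1)t$,
\begin{equation}\label{split}
|S_k|/b_n\le|\eta_1+\cdots+\eta_k|/\sqrt n+R\sqrt{2t}.
\end{equation}
We have $E\xi_1=0$ and, by (\ref{bn}), $E\min\{\xi_1^2,\sqrt n|\xi_1|\}=1$. In particular $E\eta_i^2\le1$. Summing under the expectation, with $\sum_{i\le z}i^{-1/2}\le2\sqrt z$ and $\sum_{i\ge z}i^{-2}\le2/z$, we get
\begin{gather*}
ER\le4E\big[|\xi_1|\min\{|\xi_1|/\ep^2,\sqrt n\}\big]\le4/\ep^2,\\
\sum_{i\le n}\frac{E\eta_i^4}{i^2}\le16\sum_{i\le n}\frac{E(\xi_i')^4}{i^2}
\le32\,\ep^4E\xi_1^21_{\{|\xi_1|\le\sqrt n\}}\le32\,\ep^4 .
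\end{gather*}

Embed the sums $\eta_1+\cdots+\eta_k$ as $W(T_k)$, where $T_k=\tau_1+\cdots+\tau_k$. Since $ET_k\le k$, inequality (\ref{HR}) with $p=2$, $w_i=i$ and $d_i=\tau_i-E\tau_i$ gives
$$
P\big(T_k>(1+\ep)k\text{ for some }k\le n\big)\le A\ep^{-2}\sum_{i\le n}i^{-2}E\eta_i^4\le A\ep^2 .
$$
Outside this event, $k\le(n+1)t$ implies $T_k\le(1+\ep)^2nt$. In terms of the Wiener process $W^*(s)=W((1+\ep)^2ns)/((1+\ep)\sqrt n)$, the monotonicity of $q$ then yields
$$
\frac{|W(T_k)|}{\sqrt n\,q(t)}\le(1+\ep)\sup_{0<s\le\delta}\frac{|W^*(s)|}{q(s)} .
$$
By (\ref{split}) and Markov's inequality, the probability in the lemma is at most
$$
A\ep^2+P\Big((1+\ep)\sup_{0<s\le\delta}\frac{|W(s)|}{q(s)}>y\Big)
+\frac4{\ep^2(x-y)}\sup_{0<t\le\delta}\frac{\sqrt{2t}}{q(t)} .
$$
As $\delta\downarrow0$, the second term vanishes by the choice of $\ep$, and the third by Lemma \ref{test}(b). Now let $\ep\downarrow0$.\hfill$\Box$

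\bigskip
{\bf Proof of Theorem \ref{main}.} We apply Lemma \ref{deg} to
$$
\psi(x,y)=h(x,y)-\theta-g(x)-g(y).
$$

{\it Step 1: the estimators.} By the definition of $\psi$,
$$
(n-1)(H_j-\theta)=S_n+(n-2)g_j+\alpha_j+\beta_j .
$$
Averaging over $j$ and using (\ref{rows}) gives $\hat\theta-\theta=2S_n/n+o_P(n^{-1/2})$.

The empirical standard deviation is a seminorm on $\mathbb R^n$ that vanishes on constant vectors and is at most the root mean square. So, with $s_n^2=n^{-1}\sum_jg_j^2-(S_n/n)^2$, (\ref{rows}) also gives
$$
\Big|\hat\sigma-\frac{n-2}{n-1}\,s_n\Big|\le\frac1{n-1}\Big(\frac1n\sum_{j\le n}(\alpha_j+\beta_j)^2\Big)^{1/2}=o_P(1).
$$
By (\ref{don}), $ns_n^2/b_n^2\to_P1$. Since $\sqrt n=O(b_n)$, we conclude that
\begin{equation}\label{est}
\rho_n:=\frac{b_n}{\sqrt n\,\hat\sigma}\to_P1,\qquad
\frac{n(\hat\theta-\theta)}{b_n}=\frac{2S_n}{b_n}+o_P(1).
\end{equation}

{\it Step 2: linearization.} For $0<t<1$ let $k=[(n+1)t]$ and $u=t\wedge(1-t)$. From $0\le k\le n$ and $t-1<k-nt\le t$ we get $|k-nt|\le1\wedge nu$. Hence
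$$
k\le2nt,\qquad n-k\le2n(1-t),\qquad |k(n-k)-n^2t(1-t)|\le n(1\wedge\sqrt{nu}).
$$
Let $\gamma=0$ if $Y_n=\tilde U_n$ and $\gamma=2$ if $Y_n=\hat U_n$. Insert these bounds, (\ref{V}) and (\ref{est}) in the identity
$$
Z_k=k(n-k)\theta+(n-2k)S_k+kS_n+V_k .
$$
The result is
\begin{equation}\label{lin}
Y_n(t)=\rho_n\Big\{\Big(1-\frac{2k}n\Big)\frac{S_k}{b_n}
+\Big(\frac kn-\gamma t(1-t)\Big)\frac{S_n}{b_n}+r_n(t)\Big\},
\end{equation}
where $\|r_n\|=o_P(1)$ and $\sup_t|r_n(t)|/\sqrt u=O_P(1)$. Define
$$
G_n(t)=(1-2t)W_n(t)+\{t-\gamma t(1-t)\}W_n(1).
$$
This is a copy of $G$. By (\ref{don}), (\ref{lin}) and the uniform continuity of Wiener paths,
\begin{equation}\label{unif}
\|Y_n-G_n\|=o_P(1).
\end{equation}
Since $|1-2k/n|\le1$, (\ref{lin}) also gives, uniformly in $t$,
\begin{equation}\label{dom}
|Y_n(t)|\le\rho_nM_n(t)+O_P(1)\sqrt t .
\end{equation}
The same bound holds with $1-t$ in place of $t$ on the right and $M_n$ formed from the reversed sample. This is because $n-k\le(n+1)(1-t)$ and
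$$
(n-2k)S_k+kS_n=(2k-n)(S_n-S_k)+(n-k)S_n .
$$

{\it Step 3: the weights.} For $0<\delta<1/2$, let $J_\delta(y)$ be the supremum of $|y|/q$ over $[\delta,1-\delta]$, and $K_\delta(y)$ its supremum over the rest of $(0,1)$. By (\ref{unif}),
\begin{equation}\label{mid}
J_\delta(Y_n-G_n)=o_P(1),\qquad\text{and so}\qquad J_\delta(Y_n)\to_dJ_\delta(G).
\end{equation}
We have $G(t)=W(t)+O(t)$, and $G(1-\cdot)$ has the law of $G$. Lemma \ref{test}(b) therefore gives $K_\delta(G)\downarrow\lambda$ a.s.\ as $\delta\downarrow0$. In particular $\|G/q\|\ge\lambda$ a.s., and $\|G/q\|$ is a.s.\ finite when $\lambda$ is finite. Applying (\ref{dom}) and Lemmas \ref{test}(b) and \ref{end} at each endpoint, we obtain
\begin{equation}\label{ends}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P(K_\delta(Y_n)>x)=0\qquad\text{for every }x>\lambda .
\end{equation}
By Lemma \ref{test}(a), it remains to show that the convergence in (a), and that in (b), is equivalent to $\lambda=0$, and that the convergence in (c) is equivalent to $\lambda<\infty$.

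\smallskip
{\it Parts} (a) {\it and} (b). If $\lambda=0$, the approximation in (a) follows from (\ref{mid}), (\ref{ends}) and
$$
\|(Y_n-G_n)/q\|\le J_\delta(Y_n-G_n)+K_\delta(Y_n)+K_\delta(G_n).
$$
The approximation in (a) implies the weak convergence in (b) by the usual continuous mapping argument, as every $G_n$ has the law of $G$. Finally, assume this weak convergence and consider
$$
f(y)=1\wedge\limsup_{t\downarrow0}\frac{(|y(t)|-\sqrt t)^+}{q(t)} .
$$
This functional is Lipschitz for $\|/q\|$. It is $\mathcal D$-measurable, since $t$ may be restricted to the rationals and the countably many jumps of $q$ near $0$. For $t<1/(n+1)$, $Y_n(t)$ is a random multiple of $t(1-t)$, so $f(Y_n)=0$. By Lemma \ref{test}(b), $f(G)=1\wedge\lambda_0$ a.s. Hence $\lambda_0=0$, and in the same way $\lambda_1=0$.

\smallskip
{\it Part} (c). Since $J_\delta(G)\uparrow\|G/q\|$ as $\delta\downarrow0$, (\ref{mid}) gives, for every $x$,
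$$
\liminf_{n\to\infty}P(\|Y_n/q\|>x)\ge P(\|G/q\|>x).
$$
For $x<\lambda$ the right side equals $1$. In particular $\|Y_n/q\|\to_P\infty$ if $\lambda=\infty$. For $x>\lambda$, (\ref{mid}) and (\ref{ends}) give
$$
\limsup_{n\to\infty}P(\|Y_n/q\|>x)\le P(\|G/q\|\ge x).
$$
So if $\lambda<\infty$, the distribution functions converge at every continuity point $x\ne\lambda$ of the limit, which proves (c).\hfill$\Box$

\section{Antisymmetric kernels}

Now let $h(x,y)=-h(y,x)$, and keep the definitions of Section 1. Then $\theta=\hat\theta=0$, so the two Studentized processes coincide and no correction is needed. The following is Theorem 4 of CsSzW (2008b) with $4/3$ in place of $5/3$.

\begin{theorem}
Let $h$ be antisymmetric. Suppose that $H_0$ holds, $E|h(X_1,X_2)|^{4/3}<\infty$ and $g(X_1)\in{\rm DAN}$. Then the conclusions of Theorem \ref{main} hold with $Y_n=\hat U_n$ and $G$ a Brownian bridge.
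\end{theorem}

{\it Proof.} Lemma \ref{deg} applies to $\psi(x,y)=h(x,y)+g(x)-g(y)$, and
\begin{gather*}
(n-1)H_j=ng_j-S_n+\alpha_j-\beta_j,\\
Z_k-V_k=kS_n-nS_k=n(S_n-S_k)-(n-k)S_n .
\end{gather*}
The first identity and (\ref{rows}) give $\hat\sigma-ns_n/(n-1)=o_P(1)$, so $\rho_n\to_P1$ as in Step 1. The second identity and (\ref{V}) give (\ref{unif}) with $G_n(t)=tW_n(1)-W_n(t)$, and also (\ref{dom}) at both endpoints. Step 3 now applies unchanged, with $-W$ as the Wiener process.\hfill$\Box$

\bigskip
\begin{center}{\large\bf REFERENCES}\end{center}
\begin{list}{}{\leftmargin=20pt\itemindent=-20pt\itemsep=2pt}

\item von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\it Ann. Math. Statist.} {\bf 36}, 299--303.

\item Cs\"org\H{o}, M., Cs\"org\H{o}, S., Horv\'ath, L. and Mason, D. M. (1986). Weighted empirical and quantile processes. {\it Ann. Probab.} {\bf 14}, 31--85.

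\item Cs\"org\H{o}, M. and Horv\'ath, L. (1988). Invariance principles for changepoint problems. {\it J. Multivariate Anal.} {\bf 27}, 151--168.

\item Cs\"org\H{o}, M. and Horv\'ath, L. (1997). {\it Limit Theorems in Change-Point Analysis}. Wiley, Chichester.

\item Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2008a). On weighted approximations in $D[0,1]$ with applications to self-normalized partial sum processes. {\it Acta Math. Hungar.} {\bf 121}, 307--332. arXiv:0711.1384.

\item Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2008b). Asymptotics of Studentized U-type processes for changepoint problems. {\it Acta Math. Hungar.} {\bf 121}, 333--357. arXiv:0711.1385.

\item Feller, W. (1971). {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York.

\item Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? {\it Ann. Probab.} {\bf 25}, 1514--1531.

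\item Gin\'e, E. and Zinn, J. (1992). Marcinkiewicz type laws of large numbers and convergence of moments for $U$-statistics. In {\it Probability in Banach Spaces} {\bf 8}, 273--291. Birkh\"auser, Boston.

\item Gombay, E. and Horv\'ath, L. (1995). An application of $U$-statistics to change-point analysis. {\it Acta Sci. Math. (Szeged)} {\bf 60}, 345--357.

\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. {\it Ann. Math. Statist.} {\bf 19}, 293--325.

\item Jing, B.-Y., Liu, Y., Wang, S. and Zhou, W. (2026). Optimal normal approximation for symmetric statistics. arXiv:2610.02724.

\item Nasari, M. M. (2009). Studentized processes of $U$-statistics. arXiv:0906.5101.

\item Nasari, M. M. (2014). Weighted approximations for Studentized $U$-statistics. {\it Braz. J. Probab. Stat.} {\bf 28}, 24--60.

\item O'Reilly, N. E. (1974). On the weak convergence of empirical processes in sup-norm metrics. {\it Ann. Probab.} {\bf 2}, 642--651.

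\item Shorack, G. R. and Smythe, R. T. (1976). Inequalities for $\max|S_k|/b_k$ where $k\in N^r$. {\it Proc. Amer. Math. Soc.} {\bf 54}, 331--336.

\item Skorokhod, A. V. (1957). Limit theorems for stochastic processes with independent increments. {\it Theory Probab. Appl.} {\bf 2}, 138--171.

\item Skorokhod, A. V. (1965). {\it Studies in the Theory of Random Processes}. Addison-Wesley, Reading, MA.

\item Strassen, V. (1964). An invariance principle for the law of the iterated logarithm. {\it Z. Wahrsch. Verw. Gebiete} {\bf 3}, 211--226.

\item Szyszkowicz, B. (1991). Weighted stochastic processes under contiguous alternatives. {\it C. R. Math. Rep. Acad. Sci. Canada} {\bf 13}, 211--216.

\end{list}

\end{document}
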